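\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Schwarz lemma: hyperbolic targets and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Schwarz lemma with no curvature assumption on the target. Let $f$ be a holomorphic map of rank $d$ from a complete K\"ahler manifold with Ricci curvature at least $k\le0$ to a Kobayashi hyperbolic manifold which is compact K\"ahler, quasi-projective or Stein. Then the $d$-dimensional Jacobian of $f$, measured with the Kobayashi metric, is at most $(-k/(d+1))^d$. In particular $f$ is constant if $k=0$. The constant is sharp, and equality at one point forces the universal cover of the source to split off a complex ball. The estimate extends to Hermitian sources and to lower bounds on the holomorphic sectional curvature. The main step is to construct a negatively curved volume form on the analytic continuation of the image of $f$, which need not be closed.
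\end{abstract}
\maketitle

\section{Introduction}

By the lemma of Ahlfors \cite{Ah}, a negative upper bound for the holomorphic sectional curvature of a Hermitian manifold $N$ bounds the derivative of every holomorphic disc in $N$. Thus $N$ is Kobayashi hyperbolic. Yau \cite{Ya} and Royden \cite{Ro2} replaced the disc by a general complete source, under stronger hypotheses on the target.

\begin{thm}[Yau, Royden]\label{YR}
Let $f:(M,g)\to(N,h)$ be holomorphic of maximal rank $d\geq 1$, where $M$ is complete K\"ahler with $\Ric\ge kg$, $k\le0$, and let $K<0$.
\begin{itemize}
\item[(i)] If $h$ is Hermitian with bisectional curvature at most $K$, then $\tr_gf^*h\le k/K$.
\item[(ii)] If $h$ is K\"ahler with holomorphic sectional curvature at most $K$, then $\tr_gf^*h\le\frac{2d}{d+1}\frac kK$.
\end{itemize}
\end{thm}

For $k=0$ these are Liouville theorems. Tosatti \cite{To} carried (i) over to almost Hermitian manifolds. Ni \cite{Ni} proved a version with a lower bound on the holomorphic sectional curvature of $M$. Chen and Nie \cite{CN} extended Ni's theorem to almost Hermitian manifolds, and showed that equality at one point in Theorem \ref{YR} makes $f$ totally geodesic.

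All these results come from a pointwise curvature computation in $N$. Royden's computation needs the K\"ahler symmetries. For a Hermitian metric it has been replaced by assumptions on the real bisectional curvature (Yang--Zheng \cite{YZ}) or by the pluriclosed condition (Broder--Stanfield \cite{BS}). It is natural to ask whether hyperbolicity alone is enough, that is, whether the Schwarz lemma for discs implies one for all complete sources. We show that it does, in the form of a sharp bound for the Jacobian.

We call $N$ \emph{admissible} if $N=X\setminus D$, where $X$ is a K\"ahler manifold with a continuous plurisubharmonic exhaustion function and $D$ is a closed complex hypersurface or is empty. Compact K\"ahler, quasi-projective and Stein manifolds are admissible. So is every compact hyperbolic manifold, since it is projective by Qin--Tian \cite{QT}.

Let $F_N$ be the Kobayashi--Royden metric of $N$. We say that $N$ is \emph{hyperbolic at} a point if $F_N$ dominates a Hermitian norm near that point. By \cite{Ro1}, $N$ is hyperbolic if and only if this holds everywhere. Let $f:(M,g)\to N$ have maximal rank $d$. Where $df_p$ has rank $d$, we give its image the inner product of $(\ker df_p)^\perp$ and put
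$$J_f(p)=\sup\{\det q:\ q\ge0\text{ is a Hermitian form on }df(T_pM),\ q\le F_N^2\}.$$
Elsewhere we put $J_f=0$.

\begin{thm}\label{main}
Let $(M,g)$ be a complete Hermitian manifold, $N$ an admissible manifold, and $f:M\to N$ a holomorphic map of maximal rank $d\ge1$. Let $k\le0$ and assume one of the following.
\begin{itemize}
\item[(a)] The second Ricci curvature of $g$ is at least $k$ and the torsion is bounded. This includes every complete K\"ahler metric with $\Ric\ge kg$.
\item[(b)] $g$ is K\"ahler, its holomorphic sectional curvature is at least $\frac{2k}{d+1}$, and its bisectional curvature has a lower bound.
\end{itemize}
Then at every $p$ such that $N$ is hyperbolic at $f(p)$,
\begin{equation}\label{est}
J_f(p)^{1/d}\le\frac{-k}{d+1}.
\end{equation}
\end{thm}

The case $k=0$ gives a Liouville theorem. For compact targets its hypothesis is also necessary.

\begin{cor}\label{liou}
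A holomorphic map from a complete K\"ahler manifold with $\Ric\ge0$ to an admissible hyperbolic manifold is constant. The same holds for every source satisfying {\rm(a)} or {\rm(b)} with $k=0$. Among compact K\"ahler manifolds, this Liouville property characterizes the hyperbolic ones.
\end{cor}

To our knowledge this was open even for a compact target with a Hermitian metric of negative holomorphic sectional curvature. For such metrics we obtain Royden's constant with neither metric K\"ahler.

\begin{cor}\label{herm}
In case {\rm(a)} of Theorem \ref{main}, let $h$ be any Hermitian metric on $N$ with holomorphic sectional curvature at most $K<0$. If $\lambda_1,\dots,\lambda_d$ are the $d$ largest eigenvalues of $f^*h$ with respect to $g$, then
$$(\lambda_1\cdots\lambda_d)^{1/d}\le\frac2{d+1}\frac kK .$$
\end{cor}

Theorem \ref{YR}(ii) is this inequality for the arithmetic mean. For $d\ge2$ we bound only the geometric mean, and we make no claim about the trace. Next we determine the case of equality.

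\begin{thm}\label{equal}
In Theorem \ref{main}, let $g$ be K\"ahler with $\Ric\ge kg$ and $k<0$. Suppose that equality holds in \eqref{est} at one point $p$, with $N$ hyperbolic at $f(p)$. Then the universal cover of $M$ is a K\"ahler product $\mathbb B^d\times M_0$, where the ball has constant holomorphic sectional curvature $\frac{2k}{d+1}$. The lift of $f$ factors through a map $\mathbb B^d\to N$ which preserves the Kobayashi--Royden metric at the point given by a lift of $p$.
\end{thm}

Conversely, every such map gives equality. For K\"ahler targets and equality in Royden's trace estimate, the splitting is due to Chen--Liu--Nie \cite{CLN}.

The closest earlier work is the recent solution of Kobayashi's ampleness conjecture. OpenAI \cite{OAI} proved a volume comparison on compact hyperbolic K\"ahler manifolds by varying extremal discs along frames which are unitary on the boundary. Such frames were used earlier by Du--Guo--Xie \cite{DGX}. Zhang \cite{Zh} found the sharp constant, and his Theorem B contains \eqref{est} for the identity map of a compact K\"ahler manifold. Qin--Tian \cite{QT} treated Hermitian metrics, and proved that closed subvarieties of a compact hyperbolic manifold are of general type.

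These results concern compact manifolds and closed subvarieties. When $M$ is not compact, the image of $f$ may be dense, and it need not be locally analytic, as Osgood's map $(s,t)\mapsto(s,st,ste^t)$ shows. Our main step is that such an image still behaves like a variety of general type.

\begin{thm}\label{vol}
Let $M$ be a complex manifold of dimension $m$, $N$ an admissible manifold, and $f:M\to N$ holomorphic of maximal rank $d\ge1$. There are a $d$-dimensional complex manifold $Y$, a closed set $A\subset M$ with $\mathcal H^{2m-2}(A)=0$, and holomorphic maps
$$M\setminus A\xrightarrow{\ \psi\ }Y\xrightarrow{\ \pi\ }N,\qquad f=\pi\circ\psi,$$
with the following property. There is an upper semicontinuous volume form $e^v$ on $Y$ with $\det(v_{i\bar j})\ge e^v$ in the viscosity sense, such that
$$e^{v(y)}\ge(d+1)^d\det q$$
whenever $\pi$ is an immersion at $y$, $N$ is hyperbolic at $\pi(y)$, and $q>0$ is a Hermitian form on $T_yY$ with $q\le F_N^2\circ d\pi$.
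\end{thm}

The manifold $Y$ is the maximal analytic continuation of the image of $f$ in a tower of Nash blow-ups. It is not compact and we know no complete metric on it with controlled curvature. However, discs in $Y$ satisfy a continuity principle as long as their Gauss maps do not bubble. This lets us run the extremal disc argument on $Y$ for metrics which blow up at the boundary of a relatively compact set. Perron's method then gives $v$. We borrow from \cite{Zh} the use of the potential of the ball in the functional. We borrow from \cite{QT} the formulation by scalar curvature, the $H^{1/2}$ setting, and the use of a Green energy against bubbling.

Section 2 fixes notation and collects analytic facts. Section 3 constructs $Y$ and proves the continuity principle. Theorem \ref{vol} is proved in Section 4, Theorem \ref{main} and its corollaries in Section 5, and Theorem \ref{equal} in Section 6. The manifolds $M$ and $N$ are connected.

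\section{Preliminaries}

Tangent vectors are of type $(1,0)$, curvature is that of the Chern connection, and $\Delta=\tr_g\ddb$. In a unitary frame, the second Ricci curvature is $\sum_iR(e_i,\bar e_i,\cdot,\cdot)$. We write $\Ric_g=-\ddb\log\det g$ for the first Ricci form. On $\mathbb B^d$ the metric $-\ddb\log(1-|w|^2)$ equals $F^2_{\mathbb B^d}$. It has holomorphic sectional curvature $-2$ and Ricci curvature $-(d+1)$.

Let $r$ be the distance from a point of $M$. The comparison theorems of Tosatti (\cite[Theorem 4.2]{To}, see also \cite[Section 2]{CN}) give, off the cut locus,
\begin{equation}\label{comp}
\Delta r^2\le C(1+r)\ \text{ in case (a)},\qquad \ddb r^2\le C(1+r)g\ \text{ in case (b)}.
\end{equation}

On a $d$-dimensional manifold we write volume forms in coordinates as $e^v$. Then $\ddb v$ and differences $v-v'$ do not depend on the coordinates.

\begin{defn}
A smooth $v$ is a \emph{strict supersolution} at $y$ if some Hermitian form $g>0$ at $y$ satisfies $\det g=e^{v(y)}$ and $\tr_g\ddb v<d$. An upper semicontinuous $v$ with values in $[-\infty,\infty)$ is a \emph{subsolution} if no smooth function touching $v$ from above at a point is a strict supersolution at that point.
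\end{defn}

By the AM--GM inequality, a smooth $v$ fails to be a strict supersolution exactly where $\ddb v\ge0$ and $\det(v_{i\bar j})\ge e^v$. So subsolutions are the viscosity solutions of $\det(v_{i\bar j})\ge e^v$. They are plurisubharmonic or identically $-\infty$, see \cite[Section 1]{EGZ}.

Let $\D$ be the unit disc. We write $\av{\vp}$ for the mean of $\vp$ on $\pa\D$, $\mathcal P\vp$ for its Poisson extension, and $\|\vp\|_{1/2}^2=\sum|n||\hat\vp(n)|^2$. The symbols $H^1$, $H^1_0$ and $H^{1/2}$ denote Sobolev spaces. By Douglas's formula, $H^{1/2}\cap L^\infty(\pa\D)$ is a Banach algebra on which smooth functions act smoothly by composition.

Let $\mathscr L$ be the space of functions $\mu$ on $\D$ with $\|\mu\|_{L^1}+\sup(1-|z|)^2|\mu|<\infty$. The Green operator
$$G\mu(z)=\frac2\pi\int_\D\log\Big|\frac{1-\bar\zeta z}{z-\zeta}\Big|\,\mu(\zeta)$$
is bounded from $\mathscr L$ to $L^\infty$, as one sees by splitting the integral at hyperbolic distance $1$ from $z$. Hence it is bounded into $H_0^1$ as well. If $\vp\in H^1$ and $\vp_{z\bar z}\in\mathscr L$, then
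\begin{equation}\label{green}
G(\vp_{z\bar z})=\mathcal P\vp-\vp .
\end{equation}

\begin{lem}\label{hardy}
If $\vp\in H_0^1(\D)$ and $(1-|z|)|\nabla\vp|$ is bounded, then $\vp(z)\to0$ as $|z|\to1$.
\end{lem}
\begin{proof}
Hardy's inequality gives $\int|\vp|^2(1-|z|)^{-2}<\infty$. Also $\vp$ is Lipschitz for the hyperbolic metric, so each point with $|\vp|\ge\ep$ carries a definite amount of this integral nearby.
\end{proof}

Define the Banach spaces
\begin{align*}
\mathscr C&=\{\vp\in L^2(\D,\C^d):\ (1-|z|)\vp\in L^\infty\},\\
\mathscr B&=\{w\in H^1\cap L^\infty(\D,\C^d):\ w_{\bar z}\in\mathscr C,\ w(0)=0\}.
\end{align*}
Elements of $\mathscr B$ are continuous in $\D$.

\begin{lem}\label{dbar}
The operator $\pa_{\bar z}:\mathscr B\to\mathscr C$ is onto.
\end{lem}
\begin{proof}
We use the theorem of Peller and Khrushchev that best uniform approximation by analytic functions preserves $H^{1/2}$ (\cite{PK}, \cite[Chapter 7]{Pe}). It implies that every element of $H^{1/2}(\pa\D)$ is the sum of a bounded function and the trace of a holomorphic function in $H^1(\D)$.

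Apply this to the trace of the Cauchy transform of $\vp\in\mathscr C$. We get $w\in H^1$ with $w_{\bar z}=\vp$ and bounded trace. By Hardy's inequality for $w-\mathcal Pw$, the means of $|w|^2$ over the discs $B(z,\frac{1-|z|}2)$ are bounded. The Cauchy--Pompeiu formula on these discs shows that $w$ is bounded. Finally subtract $w(0)$.
\end{proof}

We also use $\ep$-regularity \cite[Lemma 4.3.1]{MS}. If a holomorphic map $\ga$ sends $B(z,\rho)$ into a fixed compact subset of a Hermitian manifold and has small enough area, then $|\ga'(z)|^2\le C\rho^{-2}\operatorname{Area}(\ga)$. In particular, a disc of finite area with relatively compact image has $(1-|z|)|\ga'|$ bounded.

\section{The leaf of a holomorphic map}

Let $f:M\to N=X\setminus D$ be as in Theorem \ref{vol}. Let $Z$ be the analytic set where $df$ has rank less than $d$. Put $X_0=X$, and let $X_{l+1}$ be the bundle of $d$-planes in $TX_l$. Denote by $N_l$ the part of $X_l$ over $N$. On $M\setminus Z$ define $f_0=f$ and $f_{l+1}(x)=df_l(T_xM)\in N_{l+1}$.

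The germs of $d$-dimensional complex submanifolds of $N_l$ form a Hausdorff complex manifold of dimension $d$, immersed in $N_l$. Let $Y_l$ be the component which contains the germs of the image of $f_l$. It is second countable by the Poincar\'e--Volterra theorem. Taking tangent planes gives an immersion $\iota:Y_l\to N_{l+1}$ and an open embedding $Y_l\subset Y_{l+1}$.

\begin{defn}
The \emph{leaf} of $f$ is $Y=\bigcup_lY_l$. We denote by $\pi:Y\to N$ the projection, and by $\psi:M\setminus Z\to Y$ the submersion sending $x$ to the germ of the image of $f$ at $x$.
\end{defn}

\begin{prop}\label{ext}
The map $\psi$ extends holomorphically to the complement of a closed set $A\subset Z$ with $\mathcal H^{2m-2}(A)=0$.
\end{prop}
\begin{proof}
Let $Z_0$ be a component of dimension $m-1$ of the regular locus of $Z$, with local equation $t=0$. It suffices to extend $\psi$ near almost every point of $Z_0$.

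Suppose that $f_l$ is holomorphic near a connected open set $Z_l\subset Z_0$ of full measure. Let $m_l$ be the generic vanishing order of $\Lambda^ddf_l$ along $Z_l$. Let $Z_{l+1}\subset Z_l$ be the set where $t^{-m_l}\Lambda^ddf_l\ne0$. It is the complement of a proper analytic subset. The tensor $t^{-m_l}\Lambda^ddf_l$ has rank one, and its image extends $f_{l+1}$ holomorphically near $Z_{l+1}$. Since $f_l$ factors through $f_{l+1}$, we have $m_{l+1}\le m_l$. Choose $l$ with $m_{l+j}=m_l$ for all $j\ge0$, and let $x\in\bigcap_jZ_j$.

Take coordinates $(w,u)$ on $N_l$ near $f_l(x)$ such that $w=(w_1,\dots,w_d)$ restricts to coordinates on the plane $f_{l+1}(x)$. Regard them as functions on a small ball $B\ni x$. Then $dw_1\wedge\dots\wedge dw_d$ is $t^{m_l}$ times a nowhere vanishing form. The derivatives $\pa_w^\al u$ are defined on $B\setminus Z$.

We claim that they are holomorphic on $B$. Assume this for $|\al|\le j$. These derivatives, together with $w$, are the components of $f_{l+j}$ in the chart of $N_{l+j}$ given by iterated slopes. Hence for $|\al|=j$ the form
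$$d(\pa_w^\al u)\wedge\bigwedge_{s\ne i}dw_s=\pm(\pa_{w_i}\pa_w^\al u)\,dw_1\wedge\dots\wedge dw_d$$
is divisible by $t^{m_{l+j}}=t^{m_l}$. This proves the claim.

Take a small disc through $x$ whose boundary misses $Z$. On the boundary, Cauchy's estimates give $|\pa_w^\al u|\le\al!\,C^{1+|\al|}$. By the maximum principle the same holds at $x$. So the series $T(w)=\sum\pa_w^\al u(x)(w-w(x))^\al/\al!$ converges. All $w$-derivatives of $u-T(w)$ are holomorphic near $x$ and vanish at $x$. Each of them satisfies $d\vp=\sum\pa_{w_i}\vp\,dw_i$, so by induction they vanish at $x$ to infinite order. Thus $f_l$ maps a neighborhood of $x$ into the submanifold $u=T(w)$. The germs of this submanifold extend $\psi$.
\end{proof}

Now fix $l$, a compact set $L\subset Y_l$ and a point $y\in L$. Let $X'$ be an open sublevel set of the exhaustion function which contains $\pi(L)$. Grassmann bundles are K\"ahler over relatively compact subsets of a K\"ahler base. So $X_{l+1}$ has a Hermitian metric $\Theta$ which is K\"ahler over $X'$. We pull it back to $Y_l$ by $\iota$. For a holomorphic disc $\ga:\D\to Y_l$ put
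$$\mu_\ga=|\ga'|_\Theta^2,\qquad \mathcal A(\ga)=\int_\D\mu_\ga,\qquad \mathcal I(\ga)=\int_\D\mu_\ga\,G\mu_\ga .$$
Let $\mathscr D_L$ be the set of discs with $\ga(0)=y$, $\mathcal A(\ga)<\infty$, and $\dist(\ga(z),L)\to0$ as $|z|\to1$. Such a disc has relatively compact image and boundary values in $L$, and $\mu_\ga\in\mathscr L$. By the maximum principle, all these discs lie over one compact subset of $X'$.

\begin{prop}\label{cpt}
Let $\ga_j\in\mathscr D_L$ with $\mathcal A(\ga_j)+\mathcal I(\ga_j)$ bounded. Then a subsequence converges in $Y_l$ to some $\ga\in\mathscr D_L$, locally uniformly in $\D$ and almost everywhere on $\pa\D$.
\end{prop}
\begin{proof}
The bound on $\mathcal I$ gives $\int_{B(z,\rho)}\mu_{\ga_j}\le C|\log\rho|^{-1/2}$, locally uniformly in $z$. By $\ep$-regularity the $\mu_{\ga_j}$ are locally uniformly bounded. So we may assume that $\iota\circ\ga_j$ converges to a disc $\hat\ga$ in $X_{l+1}$ of finite area. By Hurwitz's theorem $\hat\ga$ lies in $N_{l+1}$.

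Choose $\delta>0$ such that the closed $\delta$-neighborhood $L_\delta$ of $L$ is compact. The functions $\min\{\delta,\dist(\ga_j,L)\}$ are bounded in $H_0^1$. A subsequence converges locally uniformly to some $\vp\in H_0^1$ with $|\nabla\vp|\le C|\hat\ga'|$. By Lemma \ref{hardy}, $\vp\to0$ at $\pa\D$. Hence for each $r$ close to $1$ we have $\ga_j(\pa\D_r)\subset L_\delta$ for large $j$.

Let $\beta$ be the projection of $\hat\ga$ to $N_l$. A neighborhood of the graph of $\beta|_{\overline\D_r}$ is fiberwise biholomorphic to an open subset of a vector bundle \cite[Theorem 1.2]{Fo}. Bundles over a disc are trivial and their subbundles split. So there are coordinates $(w,u)$ near $\beta(z)$, depending holomorphically on $z\in\overline\D_r$, in which the plane $\hat\ga(z)$ is $du=0$. For large $j$ the germ $\ga_j(z)$ is a graph
$$u=\sum_\al c_{j,\al}(z)\,(w-w_j(z))^\al,$$
where $w_j(z)$ is the coordinate of its base point. The coefficients are holomorphic in $z$. For $|z|=r$ these germs lie in the compact set $L_\delta$ and have small slope. Hence $|c_{j,\al}(z)|\le C^{1+|\al|}$ there, with $C$ independent of $j$. By the maximum principle this holds for $|z|\le r$.

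So every $\ga_j(z)$ with $|z|\le r$ extends to a graph of fixed size, and is therefore the center of a compact $\Theta$-ball of fixed radius in $Y_l$. Since $\ga_j(0)=y$ and the derivatives are bounded, finitely many steps along radii show that the sets $\ga_j(\overline\D_r)$ lie in one compact subset of $Y_l$. A diagonal subsequence converges to a disc $\ga$, and $\ga\in\mathscr D_L$ because $\vp\to0$.

Finally, let $e:Y_l\to\mathbb R^n$ be smooth with compact support and an embedding near $L$. Then $e\circ\ga_j\to e\circ\ga$ weakly in $H^1$. So the traces converge in $L^2$, and almost everywhere along a subsequence.
\end{proof}

\section{Extremal discs and negatively curved volume forms}

Let $y$ and $q$ be as in Theorem \ref{vol}. We shall prove the stronger inequality
\begin{equation}\label{mean}
\av{v\circ\ga}\ \ge\ \log\big((d+1)^d\det q\big)-(d+1)\log\big(1-q(\ga'(0))\big)
\end{equation}
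for every holomorphic map $\ga$ from a neighborhood of $\overline\D$ to a coordinate chart with $\ga(0)=y$. The constant disc gives the bound in Theorem \ref{vol}. We first prove \eqref{mean} for supersolutions.

\begin{prop}\label{super}
Let $\eta\ge0$ be a smooth function with compact support on $Y_l$, and let $h$ be a Hermitian metric on $Y_l$. On $O=\{\eta>0\}$ put $g=\eta^{-2}h$ and $v=\log\det g$. If $\tr_g\ddb v\le d$, then \eqref{mean} holds for discs in $O$.
\end{prop}

Let $L=\operatorname{supp}\eta$. The bundle $TY_l$ is the pull-back by $\iota$ of the tautological bundle of $X_{l+1}$. After changing $h$ away from $L$, we may assume that outside a compact set it is pulled back from that bundle. Then the curvature of $h$ is bounded by $C\Theta$ over $X'$.

Let $\mathscr D$ be the set of $\ga\in\mathscr D_L$ for which $b_\ga=-\log\eta\circ\ga$ lies in $H^{1/2}(\pa\D)$. Put
$$P(\ga)=\mathcal A(\ga)+\mathcal I(\ga)+\|b_\ga\|_{1/2}^2,\qquad \mathcal R(\ga)=G\big(\Ric_h(\ga',\bar\ga')\big)(0).$$
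In this section, constants $C$ do not depend on $\ga$.

\begin{lem}\label{frame}
For $\ga\in\mathscr D$, the bundle $\ga^*TY_l$ has a holomorphic frame $U=(U_1,\dots,U_d)$ with the following properties. Its Gram matrix $H$ with respect to $h$ tends to the identity as $|z|\to1$, $\log\det H(0)=\mathcal R(\ga)$, and
\begin{equation}\label{energy}
\sum_i\int_\D\frac{|\nabla U_i|^2}{(1+|U_i|^2)^2}\le C\mathcal A(\ga).
\end{equation}
\end{lem}
\begin{proof}
For $r<1$ there is a holomorphic frame $U^r$ on $\D_r$ which is smooth up to $\pa\D_r$ and unitary there \cite[Theorem 8.1.1]{PS}. Every nowhere zero holomorphic section $W$ satisfies $(\log|W|^2)_{z\bar z}\ge-C\mu_\ga$. Hence $|U_i^r|^2\le\exp(CG\mu_\ga)$, and the same holds for the dual frame. These bounds do not depend on $r$.

On $\pa\D_r$, the normal derivative of $\sum_i\log(1+|U^r_i|^2)$ is half that of $\log\det H^r$. Also $(\log\det H^r)_{z\bar z}=-\Ric_h(\ga',\bar\ga')$. So integrating
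$$\big(\log(1+|U^r_i|^2)\big)_{z\bar z}\ge\frac{|\nabla U^r_i|^2}{(1+|U^r_i|^2)^2}-C\mu_\ga$$
gives \eqref{energy} for $U^r$. In particular $H^r-I$, extended by zero, is bounded in $H_0^1(\D)$.

Let $U$ be a locally uniform limit of frames $U^r$ as $r\to1$. It satisfies \eqref{energy} and $H-I\in H_0^1$. Green's formula on $\D_r$ gives $\log\det H(0)=\mathcal R(\ga)$ in the limit. The map $\ga$ sends each disc of a small fixed hyperbolic radius into one of finitely many charts. So Cauchy's estimates bound $(1-|z|)|\nabla U|$, and Lemma \ref{hardy} gives $H\to I$.
\end{proof}

It follows that $U$ and its dual are bounded, and that $\nabla U\in L^2$. Write $b=b_\ga$, and let $\tilde b$ be its conjugate function. Let $a=\exp(-\mathcal P(b+i\tilde b))$ be the outer function with $|a|=\eta\circ\ga$ on $\pa\D$. Then
$$|a|\le\max\eta,\qquad|a(0)|=e^{-\av b},\qquad\int_\D|a'|^2\le C\|b\|_{1/2}^2 .$$
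The sections $V_i=zaU_i$ form a $g$-unitary frame almost everywhere on $\pa\D$.

\begin{lem}\label{family}
For each $i$ there are discs $\ga_t\in\mathscr D$, defined for small $t\in\C$ and holomorphic in $(z,t)$, with $\ga_0=\ga$ and $\pa_t\ga_t|_{t=0}=V_i$. The map $t\mapsto b_{\ga_t}\in H^{1/2}$ is smooth. So is $t\mapsto\omega(\ga_t',\bar\ga_t')\in\mathscr L$, for every smooth $(1,1)$-form $\omega$.
\end{lem}
\begin{proof}
There is a smooth map $\exp$ from a neighborhood of the zero section of $TY_l$ to $Y_l$ which is holomorphic on the fibers and satisfies $\exp_x\xi=x+\xi+O(|\xi|^2)$ in coordinates. It is obtained by patching the inverses of local linear models with a partition of unity in $x$. In coordinates put $S(\xi)=(\pa_\xi\exp)^{-1}\pa_{\bar x}\exp$. This is a tensor, holomorphic in $\xi$, and $S(\xi)=O(|\xi|^2)$. For small $w\in\mathscr B$, the map $\exp_\ga(aUw)$ is holomorphic if and only if
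$$w_{\bar z}+\mathcal N(w)=0,\qquad\mathcal N(w)=a^{-1}U^{-1}S(aUw)\,\bar\ga' .$$
As $|\mathcal N(w)|\le C_\ga|w|^2|\ga'|$ pointwise, $\mathcal N$ is a holomorphic map from a ball in $\mathscr B$ to $\mathscr C$ which vanishes to second order.

We look for a solution $w_t=\sum_{n\ge1}t^nw^{(n)}$ with $w^{(1)}=ze_i$. The equation prescribes $w^{(n)}_{\bar z}$ in terms of the earlier coefficients. By Lemma \ref{dbar} and the open mapping theorem, we can solve with $\|w^{(n)}\|_{\mathscr B}\le C\|w^{(n)}_{\bar z}\|_{\mathscr C}$. The series then converges for small $t$ by the method of majorants. Put $\ga_t=\exp_\ga(aUw_t)$. These discs have center $y$ and uniformly bounded area, and they are uniformly close to $\ga$.

Write $\eta(\exp_x(s\xi))=\eta(x)+\operatorname{Re}(s\,\ell(\xi,s))$, where $\ell$ is smooth and vanishes for $\xi=0$. On $\pa\D$,
$$\frac{\eta(\ga_t)}{\eta(\ga)}=1+\operatorname{Re}\big(e^{-i\tilde b}\,\ell(Uw_t,a)\big).$$
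The right side is smooth in $t$ with values in $H^{1/2}\cap L^\infty$, and it equals $1$ at $t=0$. Hence $b_{\ga_t}$ is smooth in $H^{1/2}$, and $\ga_t$ has boundary values in $O$. Lemma \ref{hardy}, applied to $\dist(\ga_t,L)$, shows that $\ga_t\in\mathscr D$.

Cover $\D$, with bounded overlap, by discs $Q$ of a small fixed hyperbolic radius. On the double of each $Q$ the whole family lies in one of finitely many charts. There Cauchy's estimates bound $\pa_t^n\ga_t$ and $(1-|z|)\pa_t^n\ga_t'$. They also bound $\int_Q|\pa_t^n\ga_t'|^2$ by a multiple of the mean over $t$ of $\int_Q\mu_{\ga_t}$. Summing over $Q$, we see that all $t$-derivatives of $\omega(\ga_t',\bar\ga_t')$ are bounded in $\mathscr L$.
\end{proof}

For a functional $T$ write $\square T=\sum_i\pa_t\pa_{\bar t}T(\ga_t)|_{t=0}$, summed over these $d$ families.

\begin{lem}\label{second}
We have $\square\big(\mathcal R-2d\av{b}\big)\ge-d$ and $\square P\le C(1+P)$.
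\end{lem}
\begin{proof}
Fix $i$ and write $V=V_i$. If $\omega$ is closed, a local potential shows that at $t=0$,
\begin{equation}\label{closed}
\pa_t\,\omega(\ga_t',\bar\ga_t')=\pa_z\,\omega(V,\bar\ga'),\qquad \pa_t\pa_{\bar t}\,\omega(\ga_t',\bar\ga_t')=\pa_z\pa_{\bar z}\,\omega(V,\bar V).
\end{equation}
By \eqref{green} and $V(0)=0$, we get $\pa_t\pa_{\bar t}\mathcal R=\av{\Ric_h(V,\bar V)}$. Now $\Ric_h+2d\,\ddb\log\eta=-\ddb v$, and the $V_i$ are $g$-unitary on $\pa\D$. Therefore
$$\square(\mathcal R-2d\av b)=-\av{\tr_g\ddb v}\ge-d .$$
We treat the three terms of $P$ in turn. Let $\chi$ be a smooth function with compact support on $TY_l$, equal to $1$ near the $h$-unit vectors over $L$.

\emph{The area.} By Lemma \ref{frame}, $(1-\chi(U_i))|V|_\Theta^2$ has compact support in $\D$. So \eqref{closed} gives
$$\pa_t\pa_{\bar t}\mathcal A=\int_\D\big(|za|^2\chi(U_i)|U_i|_\Theta^2\big)_{z\bar z}.$$
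The integrand is the Levi form of a fixed smooth function on $\C\times TY_l$, evaluated along the holomorphic disc $(za,U_i)$. It vanishes unless $U_i\in\operatorname{supp}\chi$, and there it is at most $C(|(za)'|^2+\mu_\ga+|\nabla U_i|^2)$. By \eqref{energy}, the integral is at most $C(1+P)$.

\emph{The Green energy.} Put $\vp=G(\pa_t\mu_{\ga_t})\in H_0^1$. By \eqref{closed} and \eqref{green},
$$\pa_t\pa_{\bar t}\mathcal I=2\int_\D\big(\mathcal P|V|_\Theta^2-|V|_\Theta^2\big)\mu_\ga+2\int_\D|\vp_{\bar z}|^2 .$$
Testing the equation $-\vp_{z\bar z}=\pa_z\Theta(V,\bar\ga')$ against $\bar\vp$ gives
$$\int|\vp_{\bar z}|^2\le\int|\Theta(V,\bar\ga')|^2\le\int|V|_\Theta^2\,\mu_\ga .$$
Since $|V|_\Theta\le C$ on $\pa\D$, we get $\pa_t\pa_{\bar t}\mathcal I\le C\mathcal A$.

\emph{The boundary term.} On $\pa\D$ we have
$$\pa_tb=-ze^{-i\tilde b}\,\pa\eta(U_i),\qquad\pa_t\pa_{\bar t}b=|\pa\eta(U_i)|^2-\eta\,\ddb\eta(U_i,\bar U_i).$$
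For a fixed smooth function $T$ on $TY_l$, the function $T(U_i)$ on $\pa\D$ is the trace of $(\chi T)(U_i)$. So $|T(U_i)|\le C$, and $\|T(U_i)\|_{1/2}^2\le C\mathcal A$ by \eqref{energy}. Moreover $\|e^{-i\tilde b}\|_{1/2}\le\|b\|_{1/2}$. Hence
\[\pa_t\pa_{\bar t}\|b\|_{1/2}^2\le2\|\pa_tb\|_{1/2}^2+2\|b\|_{1/2}\|\pa_t\pa_{\bar t}b\|_{1/2}\le C(1+P).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{super}]
Every $\ga\in\mathscr D$ has $q(\ga'(0))\le1$. It suffices to prove \eqref{mean} for $\theta q$ with $\theta<1$, so we assume $q(\ga'(0))\le\theta<1$ on $\mathscr D$. Put
$$\Psi=-(d+1)\log(1-q),\qquad\kappa=(d+1)^d\,\frac{\det q}{\det h(y)},$$
$$\Phi(\ga)=\mathcal R(\ga)-2d\av{b_\ga}+\Psi(\ga'(0)).$$
For a disc in a chart, $\mathcal R(\ga)-2d\av{b_\ga}=\log\det h(y)-\av{v\circ\ga}$. So we must show that $\kappa e^\Phi\le1$ on $\mathscr D$.

Since $\pi$ is an immersion at $y$, it embeds a coordinate neighborhood of $y$ as a closed submanifold of a neighborhood $W$ of $\pi(y)$. This coordinate neighborhood is a component of $\pi^{-1}(W)$. By hyperbolicity at $\pi(y)$, all discs in $\mathscr D$ map a fixed neighborhood of $0$ into it. Hence $\mu_\ga\le C$ near $0$. As $\int|\pa_zG\mu_\ga|^2=\mathcal I(\ga)$, it follows that
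\begin{equation}\label{growth}
\mathcal R(\ga)\le C\,G\mu_\ga(0)\le C\big(1+\sqrt{\mathcal I(\ga)}\big).
\end{equation}

Let $\Lambda$ be a smooth, increasing, concave function such that $\Phi-\Lambda(P)\to-\infty$ as $P\to\infty$. We claim that $\Phi-\Lambda(P)$ attains its maximum on $\mathscr D$. Along a maximizing sequence $P$ is bounded, and then so is $\av{b_\ga}$ by \eqref{growth}. Proposition \ref{cpt} gives a limit disc. The functions $b_\ga$ converge weakly in $H^{1/2}$ and almost everywhere, so the limit is in $\mathscr D$. The functional $P$ is lower semicontinuous. The functional $\Phi$ converges, because the areas are bounded and the weight $\log\frac1{|z|}$ vanishes on $\pa\D$. This proves the claim.

With respect to $h(y)$, the complex Hessian of $\Psi$ has determinant $\kappa e^\Psi$. The vector $\ga_t'(0)$ is holomorphic in $t$, with derivative $a(0)U_i(0)$. So by the AM--GM inequality and Lemma \ref{frame},
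$$\square\,\Psi(\ga'(0))\ge d\big(\kappa e^\Psi|a(0)|^{2d}\det H(0)\big)^{1/d}=d\,(\kappa e^\Phi)^{1/d}.$$
At a maximizer $\square(\Phi-\Lambda(P))\le0$. By Lemma \ref{second} and the concavity of $\Lambda$, the maximizer satisfies
\begin{equation}\label{key}
(\kappa e^\Phi)^{1/d}\le1+C\Lambda'(P)(1+P).
\end{equation}

First take $\Lambda=\ep P$ with $0<\ep\le1$, which is allowed by \eqref{growth}. Comparison with the constant disc gives $\Phi\ge\ep P-C$ at the maximizer. Then \eqref{key} bounds $\ep P$ and $\Phi$ at the maximizer, independently of $\ep$. Letting $\ep\to0$ shows that $\Phi$ is bounded above on $\mathscr D$.

We may therefore take $\Lambda=\ep\log(1+P)$. Now \eqref{key} gives, for every $\ga\in\mathscr D$,
$$\kappa e^{\Phi(\ga)}(1+P(\ga))^{-\ep}\le(1+C\ep)^d .$$
Let $\ep\to0$.
\end{proof}

To apply Perron's method we need to take minima within the smooth class.

\begin{lem}\label{glue}
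Let $v$ and $v'$ be smooth strict supersolutions on open sets $O\supset O'$. Suppose that $\{x\in O':v'\le v+\delta\}$ is compact for some $\delta>0$. Then for each $\ep>0$ there is a smooth strict supersolution $\tilde v\le v$ on $O$, equal to $v$ outside a compact set, with $\tilde v\le v'+\ep$ on $O'$.
\end{lem}
\begin{proof}
Choose a regular value $c\in(0,\ep)$ of $v-v'$, and put $s=v-v'-c$. Note that $v'+c$ is a strict supersolution. Let $\sigma$ be smooth and convex, with $\sigma(t)=\max\{t,0\}$ for $|t|\ge1$ and $\sigma''>0$ on $(-1,1)$. For small $\tau>0$ put $\tilde v=v-\tau\sigma(s/\tau)$ on $O'$ and $\tilde v=v$ elsewhere. We need only check the compact set $\{|s|\le\tau\}$. There $\tilde v$ is within $O(\tau)$ of both $v$ and $v'+c$, and
$$\ddb\tilde v=(1-\sigma')\ddb v+\sigma'\ddb v'-\tau^{-1}\sigma''\,\pa s\otimes\bar\pa s .$$
By strictness there is $\theta>0$ such that, for all small $\tau$, $\tilde v$ is a strict supersolution where $\sigma'\le\theta$ or $\sigma'\ge1-\theta$. Elsewhere $\sigma''$ and $|\pa s|$ are bounded below. So for small $\tau$, $\ddb\tilde v$ has a negative eigenvalue there.
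\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
The maps $\psi$ and $\pi$ were constructed in Section 3. Exhaust $Y$ by sets $O_j=\{\eta_j>0\}\Subset O_{j+1}$, with $\eta_j\ge0$ smooth. Each $\overline O_j$ lies in some $Y_l$. Fix a Hermitian metric $h$ on $Y$. The scalar curvature of $\eta_j^{-2}h$ is
$$\eta_j^2\tr_h\Ric_h+2d\,(\eta_j\Delta_h\eta_j-|\pa\eta_j|^2),$$
which is bounded. So $v_j=\log\det(C_j\eta_j^{-2}h)$ is a strict supersolution on $O_j$ for large $C_j$.

Let $\mathscr S_j$ be the set of smooth strict supersolutions on $O_j$ which equal $v_j$ outside a compact subset. Extend them by $+\infty$, and put
$$\mathscr S=\bigcup_j\mathscr S_j,\qquad v=\inf\mathscr S .$$
Then $v$ is upper semicontinuous. Given finitely many elements of $\mathscr S$, Lemma \ref{glue} lets us glue them successively into $v_j$ for large $j$. This gives an element of $\mathscr S$ which exceeds their minimum by at most $\ep$. Consequently:
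\begin{itemize}
\item[$(*)$] if $\vp$ is continuous and $\vp>v$ on a compact set, then some $v'\in\mathscr S$ satisfies $v'<\vp$ on that set. Its domain can be taken as large as we wish.
\end{itemize}

Let $v'\in\mathscr S_j$. At each point, the positive forms $\sigma$ on $T^*Y$ with $\tr(\sigma\,\ddb v')<d(e^{v'}\det\sigma)^{1/d}$ make up a nonempty open convex cone. We patch local choices by a partition of unity and normalize the determinant. This gives a metric $g$ on $O_j$ with $\log\det g=v'$ and $\tr_g\ddb v'<d$, equal to $C_j\eta_j^{-2}h$ near $\pa O_j$. By Proposition \ref{super}, $v'$ satisfies \eqref{mean}. By $(*)$, so does $v$.

It remains to show that $v$ is a subsolution. Suppose that $\vp$ touches $v$ from above at $x_0$ and is a strict supersolution there. For small $\ep$ and much smaller $\delta$, the function $\vp'=\vp+\ep|x-x_0|^2-\delta$ is a strict supersolution on a small ball $B$ about $x_0$, and $\vp'>v+\delta$ on $\pa B$. By $(*)$, some $v'\in\mathscr S$ is finite on $\overline B$ and satisfies $v'<\vp'-\delta$ on $\pa B$. Gluing $\vp'$ into $v'$ by Lemma \ref{glue} gives an element of $\mathscr S$ which is smaller than $v$ at $x_0$. This is a contradiction.
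\end{proof}

\section{A Schwarz lemma for hyperbolic targets}

Let $v$ be given by Theorem \ref{vol}. In local coordinates on $Y$ put $\al=d\psi^1\wedge\dots\wedge d\psi^d$. The function
$$u=v\circ\psi+\log|\al|_g^2$$
is well defined and upper semicontinuous on $M\setminus A$. For $p\notin Z$, the map $\pi$ is an immersion at $\psi(p)$. So if $N$ is hyperbolic at $f(p)$, then
\begin{equation}\label{uJ}
e^{u(p)}\ge(d+1)^dJ_f(p).
\end{equation}

We claim that $u$ is bounded above near every point $x_0\in A$. For each coefficient $\al_I$ of $\al$ in coordinates at $x_0$, the function $v\circ\psi+\log|\al_I|^2$ is plurisubharmonic or identically $-\infty$ off $A$. Since $\mathcal H^{2m-2}(A)=0$, there is a small linear disc centered at $x_0$ whose boundary misses $A$. For the same reason, each point off $A$ near $x_0$ lies on a nearby linear disc which misses $A$ entirely. The maximum principle on these discs proves the claim.

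For $x\notin Z$, let $e_1,\dots,e_m$ be a unitary frame at $x$ such that $e_1,\dots,e_d$ span $(\ker df)^\perp$. Put $\mathcal L\vp=\sum_{j\le m}\vp_{j\bar j}$ in case (a), and $\mathcal L\vp=\sum_{j\le d}\vp_{j\bar j}$ in case (b). The form $\al$ is holomorphic, so
\begin{equation}\label{boch}
(\log|\al|^2)_{j\bar j}=\frac{|(\nabla_j\al)^\perp|^2}{|\al|^2}+\sum_{i\le d}R(e_j,\bar e_j,e_i,\bar e_i),
\end{equation}
where $\perp$ denotes the component orthogonal to $\al$. In case (b), Berger's formula says that $\sum_{i,j\le d}R(e_j,\bar e_j,e_i,\bar e_i)$ is $\frac{d(d+1)}2$ times an average of holomorphic sectional curvatures. So in both cases $\mathcal L\log|\al|^2\ge dk$.

\begin{prop}\label{visc}
If a smooth function $\vp$ touches $u$ from above at $x\notin Z$, then at $x$,
$$\mathcal L\vp\ \ge\ d\,e^{u/d}+\mathcal L\log|\al|^2\ \ge\ d\,(e^{u/d}+k).$$
\end{prop}
\begin{proof}
The function $T=\vp-\log|\al|^2$ touches $v\circ\psi$ from above at $x$. Restrict it to a complex submanifold tangent to $e_1,\dots,e_d$. On this submanifold $\psi$ is a local biholomorphism. As $v$ is a subsolution, the matrix $(T_{i\bar j})_{i,j\le d}$ is nonnegative with determinant at least $e^u$. So its trace is at least $de^{u/d}$. Along the fiber of $\psi$ the function $T$ has a minimum at $x$, so $T_{j\bar j}\ge0$ for $j>d$.
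\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{uJ} it suffices to show that $e^{u/d}\le-k$ on $M\setminus Z$. Fix $p\notin Z$ with $u(p)>-\infty$, and let $r$ be the distance from $p$. Let $S=|\Lambda^ddf|^2$, computed with any Hermitian metric on $N$. It vanishes exactly on $Z$. On the ball $\{r<a\}$ we have $\ddb\log S\ge-C_ag$, because $S$ is the squared norm of a holomorphic section.

For $a\ge1$ and $\ep>0$ put $\rho=1-r^2/a^2$, and consider
$$u+2d\log\rho+\ep\log S$$
on $\{r<a\}\setminus Z$. It is upper semicontinuous and tends to $-\infty$ at $Z$ and at $r=a$. So it attains its maximum at some point $x$. By Calabi's trick we may assume that $r^2$ is smooth at $x$. Proposition \ref{visc} and \eqref{comp} give, at $x$,
$$e^{u/d}\le-k+\ep C_a+\frac{C(1+a)}{a^2\rho}+\frac C{a^2\rho^2}.$$
Hence $\rho^2e^{u/d}\le-k+\ep C_a+C/a$ at $x$, where $C$ does not depend on $a$ or $\ep$. Comparing the values at $p$ and $x$,
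$$e^{u(p)/d}\le\Big(\frac{\max_{r\le a}S}{S(p)}\Big)^{\ep/d}\Big(-k+\ep C_a+\frac Ca\Big).$$
Let $\ep\to0$ and then $a\to\infty$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{liou} and \ref{herm}]
If $N$ is hyperbolic and $f$ is not constant, then $J_f>0$ on $M\setminus Z$. This contradicts \eqref{est} for $k=0$. Conversely, a compact manifold which is not hyperbolic receives a nonconstant map from the flat line $\C$, by Brody's theorem \cite{Br}.

In Corollary \ref{herm}, the Ahlfors lemma gives $-\frac K2h\le F_N^2$. So $N$ is hyperbolic and $J_f\ge(-K/2)^d\lambda_1\cdots\lambda_d$. Now apply \eqref{est}.
\end{proof}

\section{The equality case}

As in \cite{CN}, we begin with the strong maximum principle. It gives a K\"ahler--Einstein factor. We then identify this factor by applying \eqref{mean} to small discs.

\begin{proof}[Proof of Theorem \ref{equal}]
Rescale $g$ so that $k=-1$. By Section 5 we have $u\le0$ on $M\setminus Z$, and $u(p)=0$ by \eqref{uJ}. Proposition \ref{visc} gives $\Delta u\ge d(e^{u/d}-1)\ge u$ in the viscosity sense. Hopf's proof of the strong maximum principle uses only smooth comparison functions, so it applies here. Thus $u\equiv0$ on the connected set $M\setminus Z$.

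Now take $\vp=0$ in Proposition \ref{visc}. By \eqref{boch}, $(\nabla\al)^\perp=0$ and $\Ric=-g$ on $(\ker df)^\perp$. Hence the orthogonal projection onto $\ker df$ is parallel on $M\setminus Z$. It is bounded and $Z$ has real codimension at least two, so it is weakly parallel on $M$ and hence smooth. By de Rham's theorem, the universal cover is a K\"ahler product $M_1\times M_0$. The map $f$ factors through $M_1$, which has dimension $d$ and $\Ric=-g$.

Near a lift of $p$ we identify $M_1$ with $Y$ by $\psi$. Then $u=0$ means $v=\log\det g$. So $g=\ddb v$, $\det(v_{i\bar j})=e^v$, and $v$ is real analytic. Use Bochner's normal coordinates $w$ at this point \cite{Bo}. In them a potential of $g$ is $|w|^2$ plus terms of bidegree $(a,b)$ with $a,b\ge2$. Then $\log\det g$ has no purely holomorphic or antiholomorphic terms, so $v$ is this potential.

The supremum defining $J_f(p)$ is attained by some $q$, and $(d+1)^d\det q=1$. Applying \eqref{mean} to small linear discs gives $(d+1)q\le|\cdot|^2$. The determinants agree, so $(d+1)q=|\cdot|^2$. Thus \eqref{mean} becomes
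\begin{equation}\label{small}
\av{v\circ\ga}\ge\Psi(\ga'(0)),\qquad\Psi(w)=-(d+1)\log\Big(1-\frac{|w|^2}{d+1}\Big).
\end{equation}
We claim that $v=\Psi$. Otherwise let $E=\sum E_{ab}$ be the lowest order term of $W=v-\Psi$. Here $E_{ab}$ has bidegree $(a,b)$ with $a,b\ge2$ and $a+b=\nu\ge4$. Since $\Psi$ solves the same equation as $v$,
$$\Psi^{i\bar j}W_{i\bar j}-W=\frac12\sum_{i,j}|\pa_i\pa_{\bar j}E|^2+O(|w|^{2\nu-3}).$$
In particular each $E_{ab}$ is harmonic for the Euclidean Laplacian $\Delta_0$.

Let $W_0$ be the average of $W$ under $w\mapsto e^{i\theta}w$. By \eqref{small} for linear discs, $W_0\ge0$. If $W_0$ had a leading term of degree less than $2\nu-2$, that term would be harmonic and nonnegative, hence zero. So $E_{aa}=0$, and $W_0=Q+O(|w|^{2\nu-1})$, where $Q$ is homogeneous of degree $2\nu-2$ and
$$\Delta_0Q=\sum_{a>b}\sum_{i,j}|\pa_i\pa_{\bar j}E_{ab}|^2 .$$

For small $\xi\in\C^d$, apply \eqref{small} to the disc $\ga(z)=z\xi+\delta(z)$, where
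$$\delta^i(z)=-\sum_{a>b}z^{a-b+1}\,\pa_{\bar i}E_{ab}(\xi).$$
Then $\ga'(0)=\xi$ and $\delta=O(|\xi|^{\nu-1})$. Put $T=\sum_{a>b}\sum_i|\pa_{\bar i}E_{ab}|^2$. Comparing Fourier modes on $\pa\D$, we find
$$\av{\pa\Psi(z\xi)\cdot\delta}=0,\qquad\av{\pa E(z\xi)\cdot\delta}=-T(\xi),\qquad\av{|\delta|^2}=T(\xi).$$
Hence
$$\av{v\circ\ga}=\Psi(\xi)+Q(\xi)-T(\xi)+O(|\xi|^{2\nu-1}),$$
and so $Q-T\ge0$. On the other hand, as the $E_{ab}$ are harmonic,
$$\Delta_0(Q-T)=-\sum_{a>b}\sum_{i,j}|\pa_{\bar i}\pa_{\bar j}E_{ab}|^2\le0 .$$
A nonnegative superharmonic function which vanishes at the origin is zero. So $\pa_{\bar i}\pa_{\bar j}E_{ab}=0$ for $a>b$. Since $b\ge2$ and $E$ is real, this forces $E=0$, a contradiction.

Thus $M_1$ has constant holomorphic sectional curvature $-\frac2{d+1}$ near one point, and by analyticity everywhere. It is complete and simply connected, so it is the ball. At our point, $F_{\mathbb B^d}^2=|\cdot|^2/(d+1)=q\le F_N^2\circ df$. The reverse inequality holds for every holomorphic map.
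\end{proof}

\end{document}
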